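# A one-step proof of the sharp lifespan bound for the critical damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Zhou proved that solutions of $u_{tt}-\Delta u+u_t=|u|^{1+2/n}$ with nonnegative data of size $\varepsilon$ have lifespan at most $\exp(C\varepsilon^{-2/n})$. We prove this in every dimension by testing the equation against one explicit function, a power of a logarithm, and applying Young's inequality once. No differential inequality, iteration or fundamental solution is used.

## 1. The theorem and earlier proofs

Let $n\ge1$, $p=1+2/n$ and $\varepsilon>0$. Consider

$$
u_{tt}-\Delta u+u_t=|u|^p\quad\text{in }(0,T)\times\mathbb R^n,\qquad
u(0)=\varepsilon f,\quad u_t(0)=\varepsilon g. \tag{1}
$$

Write $P^*\varphi=\varphi_{tt}-\Delta\varphi-\varphi_t$. As usual, a *weak solution* on $[0,T)$ is a real function $u\in L^p_{\rm loc}([0,T)\times\mathbb R^n)$ such that

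$$
\varepsilon\int_{\mathbb R^n}\big[(f+g)\varphi-f\varphi_t\big]_{t=0}\,dx
=\int_0^T\!\!\int_{\mathbb R^n}\big(u\,P^*\varphi-|u|^p\varphi\big)\,dx\,dt \tag{2}
$$

for all $\varphi\in C_c^2([0,T)\times\mathbb R^n)$. This is (1) after integration by parts, so classical and finite-energy solutions are weak solutions (see Remark 2).

Let $T(\varepsilon)$ be the supremum of those $T$ for which a weak solution exists. An upper bound for $T(\varepsilon)$ also bounds the lifespan in each of the stronger classes.

**Theorem.** *Let $f,g\in L^1(\mathbb R^n)$ be nonnegative and supported in $\{|x|\le1\}$, with $M=\int(f+g)\,dx>0$. Then for every $\varepsilon>0$,*

$$
T(\varepsilon)\le\exp\!\big(C_n(M\varepsilon)^{-2/n}\big),
$$

*where $C_n$ depends only on $n$.*

Compactly supported data in $H^1\times L^2$ are integrable, so this contains the main theorem of Lai and Zhou [6, Theorem 1.2].

### Previous results

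Todorova and Yordanov [11] identified $1+2/n$ as the critical power, and Zhang [13] proved blow-up at that power. The bound $\exp(C\varepsilon^{-2/n})$ is due to Li and Zhou [7] for $n=1,2$, to Nishihara [9] for $n=3$, and to Lai and Zhou [6] for $n\ge4$. It is sharp by the lower bound of Ikeda and Ogawa [4].

The proof in [6] rewrites (1) as a heat equation and estimates the error terms produced by $u_{tt}$. It then derives a second-order differential inequality and applies a blow-up lemma from [7].

The simplest earlier proof that I know is due to Ikeda and Sobajima [5, Section 2 of the arXiv version]. It also allows sign changes when $\int(f+g)>0$. It has three stages.

1. Test the equation against a family of cutoffs $\psi_R$. Bound their derivatives in terms of a second family $\psi_R^*$, supported in parabolic shells, and apply Hölder's inequality.
2. Introduce $Y(R)=\int_0^R\big(\iint|u|^p\psi_r^*\big)\,dr/r$. Use Fubini's theorem and the monotonicity of the cutoff to show $Y(R)\le(\log2)\iint|u|^p\psi_R$.
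3. Deduce the differential inequality $(\varepsilon+Y)^p\le CR\,Y'$ and integrate it.

Differential inequalities in the scale $R$ are also the tool used for critical lifespan bounds in recent work such as [2, 3, 12].

### What is new

The contribution is the proof. We show that the single test function

$$
\varphi(t,x)=\Big(\log\frac{4T}{1+4t+|x|^2}\Big)_+^{\,n+2}
$$

gives the sharp bound directly. The work required is that of stage 1 alone, with one explicit function in place of two families. Stages 2 and 3 disappear. The solution is eliminated by a pointwise inequality, so no functional of $u$ has to be studied.

The underlying ideas have precedents. Eliminating $u$ by Young's inequality is the nonlinear capacity method of Baras and Pierre [1] and Mitidieri and Pohozaev [8]. Logarithmic cutoffs are the classical device for borderline capacity estimates.

The closest precedent that I know is due to Takahashi and Yamamoto [10, Lemma 3.1 and the proof of Theorem 2.1(ii)]. They compose a smooth cutoff with a logarithm of the parabolic distance, and obtain the critical logarithmic bound on initial traces of nonnegative solutions of the semilinear heat equation. Here we apply the same principle to the damped wave equation, whose solutions may change sign, and we dispense with the auxiliary cutoff. No result from any of these papers is used below.

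## 2. Proof of the theorem

The bound is trivial if $T(\varepsilon)\le1$. So let $u$ be a weak solution on $[0,T)$, where $1\le T<\infty$. Put

$$
k=n+2,\qquad L=\log(4T),\qquad s=1+4t+|x|^2,\qquad \ell=(L-\log s)_+,\qquad \varphi=\ell^{\,k}.
$$

Then $p=k/n$, and its conjugate exponent is $k/2$. Also $L\ge\log4>1$ and $0\le\ell\le L$. Since $k\ge3$, the function $\varphi$ is $C^2$. It is supported in the compact set $\{s\le4T\}$, on which $t\le T-\frac14$. Hence it is admissible in (2).

**The right side of (2).** With primes denoting derivatives in $s$,

$$
\varphi'=-\frac{k\,\ell^{\,n+1}}{s},\qquad
\varphi''=\frac{k(n+1+\ell)\,\ell^{\,n}}{s^2},\qquad
P^*\varphi=(16-4|x|^2)\,\varphi''-2k\,\varphi'.
$$

Since $\big|16-4|x|^2\big|\le16s$ and $n+1+\ell\le kL$, we get

$$
|P^*\varphi|\le \ell^{\,n}\,\frac{AL}{s},\qquad A=18k^2.
$$

Now $|u|^p\varphi=(|u|\ell^{\,n})^p$. Young's inequality $ab-a^p\le b^{k/2}$, with $a=|u|\ell^{\,n}$ and $b=AL/s$, therefore gives

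$$
u\,P^*\varphi-|u|^p\varphi\le\Big(\frac{AL}{s}\Big)^{k/2}.
$$

The substitution $x=\sqrt{1+4t}\,y$ shows that $\int_{\mathbb R^n}s^{-k/2}dx=\omega/(1+4t)$, where $\omega=\int_{\mathbb R^n}(1+|y|^2)^{-k/2}dy<\infty$. So (2) yields

$$
\varepsilon\int_{\mathbb R^n}\big[(f+g)\varphi-f\varphi_t\big]_{t=0}\,dx
\le(AL)^{k/2}\int_0^{T-1/4}\frac{\omega\,dt}{1+4t}
=B\,L^{k/2+1}, \tag{3}
$$

where $B=\omega A^{k/2}/4$ depends only on $n$.

**The left side of (2).** We have $-f\varphi_t\ge0$, because $f\ge 0$ and $\varphi_t=4\varphi'\le0$. For $t=0$ and $|x|\le1$ we have $\ell\ge L-\log2\ge L/2$. The left side of (3) is therefore at least $\varepsilon M(L/2)^k$.

Since $k-(k/2+1)=n/2$, we conclude that

$$
\varepsilon M\,(\log 4T)^{n/2}\le2^kB.
$$

This proves the theorem with $C_n=(2^kB)^{2/n}$. $\qquad\blacksquare$

## 3. Complements

The derivation of (3) did not use the signs or the supports of the data. It therefore also gives the more general whole-space statement of Ikeda and Sobajima at the critical power.

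**Corollary.** *Let $f,g\in L^1(\mathbb R^n)$ satisfy $M=\int(f+g)\,dx>0$. Then there is $C=C(n,f,g)$ such that $T(\varepsilon)\le\exp(C\varepsilon^{-2/n})$ for $0<\varepsilon\le1$.*

*Proof.* The function

$$
L^{-k}\varphi(0,x)=\Big(1-\frac{\log(1+|x|^2)}{L}\Big)_+^k
$$

takes values in $[0,1]$ and tends pointwise to $1$ as $L\to\infty$. Also $L^{-k}|\varphi_t|\le4k/L$. By dominated convergence there is $L_0=L_0(n,f,g)$ such that the left side of (3) is at least $\varepsilon ML^k/2$ whenever $L\ge L_0$. Hence

$$
\log T\le L\le\max\big\{L_0,\ (2B/M)^{2/n}\varepsilon^{-2/n}\big\}\le C\varepsilon^{-2/n}.\qquad\blacksquare
$$

**Remark 1 (why one test function suffices).** At the critical power, a cutoff that drops from $1$ to $0$ across one parabolic shell $s\sim R$ leaves a remainder of order $1$ in Young's inequality, whatever $R$ is. This says nothing about small data, and it is the reason for stages 2 and 3 above. The normalized function $\varphi/L^k$ spreads the same drop over about $L$ dyadic shells. Each contributes $O(L^{-1-n/2})$, so the total is $O(L^{-n/2})$, which is the sharp order.

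**Remark 2 (finite-energy solutions satisfy (2)).** We recall the standard verification. Let $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ solve (1) in distributions. Then $u\in L^p_{\rm loc}$, because $p\le2$ for $n\ge2$ and $H^1\subset L^\infty$ for $n=1$. For $\varphi\in C_c^\infty([0,T)\times\mathbb R^n)$, the equation gives

$$
\frac{d}{dt}\int_{\mathbb R^n}(u_t\varphi+u\varphi-u\varphi_t)\,dx=\int_{\mathbb R^n}\big(|u|^p\varphi-u\,P^*\varphi\big)\,dx
$$

in distributions on $(0,T)$. The integral on the left is continuous on $[0,T)$ and vanishes near $T$. Integrating in $t$ gives (2), and approximation in $C^2$ extends it to all $\varphi\in C_c^2$. The same computation applies to classical solutions.
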